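# Entropy and space-time length for immortal Ricci flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Ilmanen and Ni conjectured that if a Ricci flow on a closed $n$-manifold exists for all $t>0$, then $g(t)/t$ subconverges on an open set to a negative Einstein metric, with singularities of codimension four, whose volume is $\tilde V_\infty=\lim \operatorname{vol}(g(t))/t^{n/2}$. We prove this in every dimension whenever the scaled volume approaches its limit like $(\log t)^{-1-\alpha}$ or faster, for some $\alpha>0$. Nothing is assumed about curvature, diameter or collapsing, and the convergence needs neither subsequences nor diffeomorphisms.

The proof rests on a Lipschitz estimate for the pointed Nash entropy in a space-time metric related to the forward reduced distance. A single curve of finite length in this metric already produces an Einstein limit. With no hypothesis on the rate, the estimate shows that a flow with $\tilde V_\infty>0$ cannot collapse everywhere at a polynomial rate.

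---

A Ricci flow $g(t)$ on a closed manifold $M^n$ that exists for all $t>0$ has a nonincreasing scaled volume $\tilde V(t):=\operatorname{vol}(g(t))/t^{n/2}$. Feldman, Ilmanen and Ni proposed that its limit $\tilde V_\infty$ is the volume of an Einstein metric [FIN, Conjecture 1.6]. Precisely, there should be an open set $U\subset M$ and times $t_j\to\infty$ such that $g(t_j)/t_j$ converges on $U$ to a negative Einstein metric of volume $\tilde V_\infty$, whose completion has a singular set of dimension at most $n-4$.

Bamler [B3] proved that blowdowns based at noncollapsed points subconverge, modulo diffeomorphisms, to singular Einstein spaces of this kind. His theorem does not say that noncollapsed points exist when $\tilde V_\infty>0$, much less that they carry all the volume. A priori the whole manifold might become long and thin while $\tilde V$ stays bounded below. Nor does the theorem give convergence on a fixed subset of $M$.

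In this note we settle both points under the condition
$$
\int_1^\infty\sqrt{-t\,\tilde V'(t)}\;\frac{dt}{t}<\infty. \tag{$*$}
$$
Without the square root, this integral is finite for every flow. With it, the integral is finite as soon as $\tilde V(t)-\tilde V_\infty=O((\log t)^{-1-\alpha})$ for some $\alpha>0$. Theorem 3.1 says that $(*)$ implies the conjecture as stated, with a full limit in place of the sequence $t_j$. We have not been able to remove $(*)$, so the conjecture remains open for flows, if there are any, that have $\tilde V_\infty>0$ and violate it.

In §1 we introduce a length for space-time curves and show that it controls the change of the pointed Nash entropy. This gives a noncollapsing estimate for all immortal flows (Corollary 1.3). In §2 we show that each curve of finite length going to $t=\infty$ determines a connected open subset of $M$ on which $g(t)/t$ converges (Theorem 2.2). In §3 we add up the volumes of these subsets.

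The conjecture is modelled on the three-dimensional results of Hamilton [H2] and Perelman [P2]. Fang, Zhang and Zhang [FZZ] studied normalized flows of bounded curvature, and showed in dimension four that the thin part loses its volume. In the Kähler case, convergence on an open set is due to Tsuji [Ts] and Tian and Zhang [TZ]. In general $t|Rm|$ need not be bounded, and singular limits do occur [DO].

Our estimates have several precedents. The transport inequality of §1 is an infinitesimal form of the $\mathcal L_+$-monotonicity of Lott [L], which follows Topping [T]. The space-time metric is the canonical expanding soliton of Cabezas-Rivas and Topping [CT] with its large parameter set to zero. The spatial part of the entropy estimate is Bamler's [B1, Theorem 5.9]. He and Yan [HY, Proposition 2.8] bound the time derivative of the entropy at a fixed scale by an integral of the Ricci curvature. Deducing convergence from finite length is the method of Simon [S].

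## §1 Space-time length and the Nash entropy

Throughout, $M$ is closed and connected, $n\ge2$, and $g(t)$, $t>0$, solves $\partial_tg=-2Rc$. Write $\tilde g(t):=g(t)/t$. Its volume measure is $\tilde v_t$ and its balls are $\tilde B_t(x,r)$. Unmarked norms refer to $g(t)$, and $\Box:=\partial_t-\Delta$. Set
$$
h:=t\,Rc+\frac g2,\qquad S:=\operatorname{tr}h=tR+\frac n2 .
$$
The maximum principle gives $S\ge0$. From the evolution equations of $g$, $Rc$ and $R$,
$$
t\,\partial_t\tilde g=-\frac{2h}{t},\qquad t\,\partial_t\,d\tilde v=-S\,d\tilde v,\qquad \partial_th=\Delta_Lh,\qquad \Box(tS)=2|h|^2, \tag{1.1}
$$
where $\Delta_L$ is the Lichnerowicz Laplacian.

For a smooth curve $\gamma:I\to M$, parametrized by the time of the flow, define
$$
e_\gamma(t):=S(\gamma(t),t)+t|\gamma'(t)|^2,\qquad L(\gamma):=\int_I\sqrt{e_\gamma(t)}\;\frac{dt}{t}.
$$
This is the length of the graph of $\gamma$ in the possibly degenerate metric $\tilde g+S\,dt^2/t^2$. In particular it dominates $\int_I|\gamma'|_{\tilde g(t)}\,dt$. For comparison, the forward action of [FIN, §2] is $\int(e_\gamma-n/2)\,dt/\sqrt t$.

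Let $K(x,t;y,s)$ be the heat kernel, and let $d\nu_{x,t;s}:=K(x,t;\cdot,s)\,dv_s$. These are probability measures, and every smooth function $Q$ on space-time satisfies
$$
\frac{d}{ds}\int Q\,d\nu_{x,t;s}=\int\Box Q\,d\nu_{x,t;s}. \tag{1.2}
$$
For $0<\theta<1$, the *pointed Nash entropy* [HN, B1] at scale $\theta t$ is
$$
\mathcal N_\theta(x,t):=-\int K\log K\,dv_s-\frac n2\log(4\pi\theta t)-\frac n2,\qquad s=(1-\theta)t,
$$
where $K=K(x,t;\cdot,s)$. It is nonpositive, and a lower bound for it expresses noncollapsing near $(x,t)$.

**Theorem 1.1 (Entropy is Lipschitz in $L$).** *Along every smooth curve $\gamma$,*
$$
\left|t\,\frac{d}{dt}\,\mathcal N_\theta(\gamma(t),t)\right|\le c_\theta\sqrt{e_\gamma(t)},\qquad c_\theta:=\sqrt{\frac{n}{2\theta(1-\theta)}}. \tag{1.3}
$$
*Hence $\mathcal N_\theta$ changes by at most $c_\theta L(\gamma)$ along $\gamma$.*

Letting $|\gamma'|\to\infty$ recovers Bamler's estimate
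$$
|\nabla\mathcal N_\theta|_{\tilde g}\le c_\theta. \tag{1.4}
$$
Taking $\gamma$ constant instead, we see that the entropy at a point is controlled by the scalar curvature at that point alone.

We derive the theorem from a transport inequality. Fix $\gamma$ and $0<\lambda<1$, and put
$$
\nu^s:=\nu_{\gamma(t),t;s}=K\,dv_s,\qquad t=s/\lambda .
$$
These measures have smooth positive densities and depend smoothly on $s$. Solving $\operatorname{div}(K\nabla p)\,dv_s=-\partial_s\nu^s$ with $\int p\,dv_s=0$, we obtain a smooth time-dependent vector field $\xi:=\nabla p$ whose flow transports them. That is,
$$
\frac{d}{ds}\int\phi\,d\nu^s=\int\langle\nabla\phi,\xi\rangle\,d\nu^s\qquad\text{for all }\phi\in C^\infty(M). \tag{1.5}
$$

**Proposition 1.2.** *With $t=s/\lambda$,*
$$
\int\left(S+s|\xi|^2\right)d\nu^s\le\frac{e_\gamma(t)}{\lambda}. \tag{1.6}
$$

*Proof.* If $\Box w=0$, then $\Box|\nabla w|^2=-2|\nabla^2w|^2$ and $\Box(t\Delta w)=2\langle h,\nabla^2w\rangle$. Together with (1.1) these give
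$$
\Box\left(tS+2t\Delta w-|\nabla w|^2\right)=2\,|h+\nabla^2w|^2\ge0. \tag{1.7}
$$
Fix $s$, let $\phi:=-s\,p(\cdot,s)$, and let $w$ solve the heat equation with $w(\cdot,s)=\phi$. In what follows, $S$ and the derivatives of $w$ are evaluated at $(\gamma(t),t)$ when they stand outside an integral.

Integrating (1.7) by means of (1.2), and using $\nabla\phi=-s\xi$, we get
$$
\int\left(sS+2s\Delta\phi-s^2|\xi|^2\right)d\nu^s\le tS+2t\Delta w-|\nabla w|^2. \tag{1.8}
$$
Next we compute the left side of (1.5) directly. As a function of $(x,t)$, the integral $\int\phi\,d\nu_{x,t;s}$ is $w$. By (1.2), its derivative in $s$ is $-\int\Delta\phi\,d\nu_{x,t;s}$. Since $s\,d/ds=t\,d/dt$, multiplying (1.5) by $s$ gives
$$
t\Delta w+t\langle\nabla w,\gamma'\rangle-s\int\Delta\phi\,d\nu^s=-s^2\int|\xi|^2\,d\nu^s .
$$
Use this to eliminate the Laplacians from (1.8). The result is
$$
\int\left(sS+s^2|\xi|^2\right)d\nu^s\le tS-|\nabla w|^2-2t\langle\nabla w,\gamma'\rangle\le tS+t^2|\gamma'|^2 ,
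$$
and (1.6) follows on dividing by $s$. ∎

*Proof of Theorem 1.1.* Take $\lambda=1-\theta$. The density of $\nu^s$ satisfies $\partial_sK=-\operatorname{div}(K\xi)+RK$. Therefore
$$
s\,\frac{d}{ds}\,\mathcal N_\theta(\gamma(t),t)=-\int\left(s\langle\nabla\log K,\xi\rangle+S\right)d\nu^s. \tag{1.9}
$$
For a fixed base point $(x,t)$, Perelman's functional $\mathcal F(s):=\int(|\nabla\log K|^2+R)\,d\nu_{x,t;s}$ satisfies $\mathcal F'\ge\frac2n\mathcal F^2$ [P1, §1]. It is finite for all $s<t$, so $\mathcal F(s)\le n/(2(t-s))$. Hence
$$
\int\left(s|\nabla\log K|^2+S\right)d\nu^s\le\frac{ns}{2(t-s)}+\frac n2=\frac{n}{2\theta}.
$$
Since $S\ge0$, the Cauchy–Schwarz inequality bounds the square of (1.9) by the product of this integral and the one in (1.6). ∎

We now apply the theorem to constant curves. By (1.1), for $t\ge1$,
$$
d\tilde v_t=J_t\,d\tilde v_1,\qquad J_t(x)=\exp\left(-\int_1^tS(x,s)\,\frac{ds}{s}\right).
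$$
So $J_t$ decreases to a limit $J_\infty$. The *limit measure* $d\mu:=J_\infty\,d\tilde v_1$ satisfies
$$
\mu\le\tilde v_t,\qquad \mu(M)=\tilde V_\infty,\qquad \tilde v_t(A)\to\mu(A)\ \text{ for every Borel set }A. \tag{1.10}
$$

**Corollary 1.3 (Slow collapse).** *For all $x\in M$ and $1\le T\le t$,*
$$
|\mathcal N_\theta(x,t)-\mathcal N_\theta(x,T)|^2\le c_\theta^2\,\log\frac tT\;\log\frac{J_T(x)}{J_t(x)}.
$$
*In particular $\mathcal N_\theta(x,t)=o(\sqrt{\log t})$ for $\mu$-almost every $x$. If $\tilde V_\infty>0$, then $(M,\tilde g(t))$ contains a ball of radius $C(n)$ and volume at least $\exp(-o(\sqrt{\log t}))$.*

*Proof.* The inequality follows from (1.3) and Cauchy–Schwarz. If $J_\infty(x)>0$, its last factor is arbitrarily small for large $T$, uniformly in $t$. This gives the second statement. For the third, [B1, §6] shows that for every $x$, some ball of radius $C(n)$ in $(M,\tilde g(t))$ has volume at least $c(n)\exp\mathcal N_{1/2}(x,2t)$. ∎

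*Remark.* For a general immortal flow, the volumes of all such balls can be as small as $t^{-n/2}$, as on a flat torus. The corollary uses no hypothesis other than $\tilde V_\infty>0$.

## §2 Curves of finite length and Einstein limits

We use two results of Bamler, which we state in our notation.

**Theorem 2.1 (Bamler).** *There is $\varepsilon=\varepsilon(n)\in(0,\frac12)$ for which the following hold.*

**(A)** *Let $\theta\le\frac12$ and $r:=\varepsilon\sqrt\theta$. If $\mathcal N_\theta(x,t)\ge-\varepsilon$, then*
$$
|Rm|\le\frac1{r^2t}\ \text{ on }\ \tilde B_t(x,r)\times[(1-r^2)t,\,t],\qquad \tilde v_t(\tilde B_t(x,r))\ge c(n)\,r^n .
$$

**(B)** *Let $s_j\to\infty$ and $\inf_j\mathcal N_{1/2}(x_j,2s_j)>-\infty$. After passing to a subsequence, there are a connected Riemannian manifold $(\mathcal R,g_X)$ with metric completion $X$, and embeddings $\psi_j$ into $M$ of open sets exhausting $\mathcal R$, with these properties.*

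1. *$\psi_j^*\tilde g(s_j)\to g_X$ and $\psi_j^*\nu_{x_j,2s_j;s_j}\to\nu$ smoothly on compact sets. Here $\nu$ is a probability measure on $\mathcal R$ with positive density.*
2. *For each $\theta\le\frac12$ there is a continuous function $\mathcal N^X_\theta$ on $X$ such that $\mathcal N_\theta(\psi_j(z),s_j)\to\mathcal N^X_\theta(z)$ for $z\in\mathcal R$. If $z\in\mathcal R$, then $\mathcal N_\theta^X(z)\to0$ as $\theta\to0$. Conversely, if $\mathcal N^X_\theta(z)\ge-\varepsilon$ for some $\theta$, then $z\in\mathcal R$.*
3. *$X\setminus\mathcal R$ has Hausdorff dimension at most $n-4$.*

Part (A) is [B1, Theorems 10.2 and 6.1]. In (B), $X$ is the middle time slice of the $\mathbb F$-limit of the rescaled flows, and $\mathcal R$ is its regular part. Property 1 and the description of $X$ as a completion are [B3, Theorems 2.4 and 2.5] together with [B2, Theorem 9.31]. Property 2 is [B3, Theorems 2.10 and 2.11]. Property 3 is part of the thick-thin theorem [B3, §2.8].

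Define $U\subset M$ to be the union of all open sets $W$ with the following two properties:

- as $t\to\infty$, $\tilde g(t)$ converges in $C^\infty_{\rm loc}(W)$ to a Riemannian metric $g_\infty$ with $Rc(g_\infty)=-g_\infty/2$;
- $\mathcal N_\theta\ge-\varepsilon$ on $W\times[T,\infty)$ for some $\theta\le\frac12$ and some $T$.

On $U$, the limit measure $\mu$ is the Riemannian measure of $g_\infty$. At this stage $U$ might be empty.

**Theorem 2.2 (One curve suffices).** *Let $\gamma:[2,\infty)\to M$ be a smooth curve with $L(\gamma)<\infty$. Then there is a component $\Omega$ of $U$ such that*
$$
\lim_{s\to\infty}\nu_{\gamma(2s),2s;s}(\Omega)=1 .
$$
*The complement of $\Omega$ in the metric completion of $(\Omega,g_\infty)$ has Hausdorff dimension at most $n-4$.*

For example, suppose that $tR(x,t)+n/2=O((\log t)^{-2-\alpha})$ at a single point $x$. Then $\tilde V_\infty>0$, and $g(t)/t$ converges to an Einstein metric on a nonempty open set.

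The proof needs two local statements. In both we fix $\theta\le\frac12$ and set
$$
r:=\varepsilon\sqrt\theta,\qquad \kappa:=1-r^2/2 .
$$
Constants may depend on $n$ and $\theta$. Note that $c_\theta\le\sqrt{n/\theta}$.

**Lemma 2.3.** *If $\mathcal N_\theta(x,t)\ge-\varepsilon$, then for every $k\ge0$,*
$$
(\kappa t)^{k/2}\,|\nabla^kh|\le C_k\sqrt{S(x,t)}\qquad\text{on }\ \tilde B_t(x,r/2)\times\{\kappa t\}.
$$

*Proof.* Rescale so that $t=1$. By (A) and Shi's estimates, the flow has bounded geometry, with all derivatives, on $\tilde B_1(x,7r/8)\times[1-7r^2/8,\,1]$.

Choose a cutoff function $\phi$ supported in $\tilde B_1(x,r/2)$, with $0\le\phi\le1$, $\phi(x)=1$ and $|\Delta\phi|\le C$. By (1.2), $\int\phi\,d\nu_{x,1;1-b}\ge\frac12$ for a definite $b\in(0,r^2/8)$. Thus $K(x,1;\cdot,1-b)\ge c$ somewhere in $\tilde B_1(x,r/2)$. The local Harnack inequality for the conjugate heat equation then gives
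$$
K(x,1;\cdot,\cdot)\ge c'>0\qquad\text{on }\ P:=\tilde B_1(x,3r/4)\times[1-3r^2/4,\ 1-r^2/4].
$$
By (1.1), (1.2) and $S\ge0$,
$$
2\int_{1-r^2}^1\!\int|h|^2\,d\nu_{x,1;s}\,ds\le S(x,1).
$$
Hence $\iint_P|h|^2\le C\,S(x,1)$. The claim follows from interior estimates for the linear equation $\partial_th=\Delta_Lh$. ∎

**Proposition 2.4.** *There are $\rho,\delta,C>0$, depending only on $n$ and $\theta$, with the following property. Suppose that a smooth curve $\eta:[T,\infty)\to M$ satisfies*
$$
L(\eta)\le\delta,\qquad\mathcal N_\theta(\eta(T),T)\ge-\varepsilon/2 .
$$
*Then $B:=\tilde B_T(\eta(T),\rho)$ lies in $U$, the curve $\eta(t)$ converges to a point of $B$, and*
$$
e^{-CL(\eta)}\,\tilde g(T)\le g_\infty\le e^{CL(\eta)}\,\tilde g(T)\qquad\text{on }B. \tag{2.1}
$$

*Proof.* Require $c_\theta\delta\le\varepsilon/4$. By Theorem 1.1, $\mathcal N_\theta(\eta(t),t)\ge-3\varepsilon/4$ for all $t\ge T$. So (A) and Lemma 2.3 apply at every point $(\eta(t),t)$.

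Let $D_t:=\tilde B_t(\eta(t),r/2)$. By (A), the metrics $\tilde g(t)$ and $\tilde g(\kappa t)$ agree on $D_t$ up to a factor $A=A(n)\ge1$. Put
$$
A_1:=\sqrt2\,A,\qquad \rho:=\frac{r}{8A_1\sqrt n},
$$
and require also that $A_1\delta\le\rho/2$ and $e^{2C_0\delta}\le2$, with $C_0$ from Lemma 2.3.

Let $T^*$ be the supremum of the times up to which $\eta(t)\in B$ and $\bar B\subset D_t$. Then $T^*>T$. For $T\le t<T^*$, Lemma 2.3 gives
$$
\int_{\kappa T}^{\kappa t}\sup_{\bar B}\ s^{k/2}|\nabla^kh|\ \frac{ds}{s}\le C_kL(\eta). \tag{2.2}
$$
By the case $k=0$ and (1.1), $\tilde g(\kappa t)$ and $\tilde g(\kappa T)$ agree on $\bar B$ up to a factor 2. Hence $\tilde g(t)$ and $\tilde g(T)$ agree there up to a factor $A_1^2$. This has two consequences for $t<T^*$.

First, the $\tilde g(T)$-length of $\eta|_{[T,t]}$ is at most $A_1\delta\le\rho/2$. Second, any point of $\bar B$ is joined to $\eta(t)$ within $\bar B$ by a path through the center, so
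$$
\bar B\subset\{y: d_{\tilde g(t)}(y,\eta(t))\le2A_1\rho\},\qquad 2A_1\rho\le r/4. \tag{2.3}
$$
If $T^*$ were finite, both of its defining conditions would therefore persist beyond it. So $T^*=\infty$.

Now (2.2) holds with upper limit $\infty$. This gives (2.1). By induction on $k$, as in [H1, §14], it also gives smooth convergence of $\tilde g(t)$ on $B$ to a metric $g_\infty$. The tensor $h/t=Rc(\tilde g)+\tilde g/2$ converges and is integrable against $dt/t$, so its limit is zero.

By (1.4) and (2.3), on $B\times[T,\infty)$ we have
$$
\mathcal N_\theta\ge-3\varepsilon/4-2A_1\rho\sqrt{n/\theta}=-\varepsilon .
$$
Thus $B\subset U$. Finally, $\eta$ has $\tilde g(T)$-length at most $\rho/2$, so it converges to a point of $B$. ∎

The curve $\gamma$ of Theorem 2.2 may pass through regions of large curvature, so Proposition 2.4 need not apply to it. We use Proposition 1.2 to replace $\gamma$ by a family of short curves, most of which lie in regular regions.

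*Proof of Theorem 2.2.* Put $\nu^s:=\nu_{\gamma(2s),2s;s}$ for $s\ge1$. Let $\xi$ be the field of Proposition 1.2 with $\lambda=\frac12$, and let $\eta_y$ be its integral curve with $\eta_y(1)=y$. The map $y\mapsto\eta_y(s)$ carries $\nu^1$ to $\nu^s$. By (1.6) and Cauchy–Schwarz,
$$
\int L\big(\eta_y|_{[T,\infty)}\big)\,d\nu^1(y)\le\sqrt2\,L\big(\gamma|_{[2T,\infty)}\big)=:\ell(T),
$$
and $\ell(T)\to0$ as $T\to\infty$.

By Theorem 1.1, $\mathcal N_{1/2}(\gamma(t),t)$ is bounded. So we may apply (B) to any sequence $s_j\to\infty$, with $x_j=\gamma(2s_j)$. Set $\ell_j:=\sqrt{\ell(s_j)}+1/j$, and call $y$ *$j$-short* if $L(\eta_y|_{[s_j,\infty)})\le\ell_j$. The points that are not $j$-short have $\nu^1$-measure at most $\ell_j$, and $\ell_j\to0$.

*Step 1: regular points of the limit lead into $U$.* Fix $z\in\mathcal R$. By (B2), choose $\theta$ with $\mathcal N_\theta^X(z)>-\varepsilon/4$, and take $\rho$ from Proposition 2.4. Choose $a>0$ so small that $10a<\rho$, that $2ac_\theta<\varepsilon/4$, and that $W_z:=B_{g_X}(z,a)$ has compact closure in $\mathcal R$.

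By (B1), $\psi_j(W_z)\subset\tilde B_{s_j}(\psi_j(z),(1+o(1))a)$. By (B2) and (1.4), $\mathcal N_\theta(\cdot,s_j)\ge-\varepsilon/2$ on $\psi_j(W_z)$ for large $j$. Thus, for large $j$, Proposition 2.4 applies to $\eta_y|_{[s_j,\infty)}$ whenever $y$ is $j$-short and $\eta_y(s_j)\in\psi_j(W_z)$. Such $y$ exist, because $\nu^{s_j}(\psi_j(W_z))\to\nu(W_z)>0$. We conclude the following for large $j$.

(i) For every such $y$, the curve $\eta_y(s)$ converges to a point of $U$.

(ii) The ball $\tilde B_{s_j}(\psi_j(z),8a)$ lies in $U$, and on it $g_\infty$ and $\tilde g(s_j)$ agree up to a factor $1+o(1)$.

*Step 2: the measures converge.* Let $G$ be the set of $y$ for which $\eta_y(s)$ converges to a point of $U$. Cover a compact set $Z\subset\mathcal R$ by finitely many sets $W_z$. By (i),
$$
\nu^1(G)\ge\lim_{j\to\infty}\big(\nu^{s_j}(\psi_j(Z))-\ell_j\big)=\nu(Z).
$$
Since $\nu(\mathcal R)=1$, we get $\nu^1(G)=1$. Hence, as $s\to\infty$, the measures $\nu^s$ converge weakly on $M$ to a probability measure $\nu^\infty$ with $\nu^\infty(U)=1$.

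*Step 3: the embeddings converge.* Fix $z$ and $a$ as in Step 1. Choose an open set $U'\Subset U$ with $\nu^\infty(U')>1-\nu(W_z)$. By weak convergence, $\psi_j(W_z)$ contains a point $q_j\in U'$ for large $j$. Along a subsequence, $q_j\to q\in U$.

By (ii), the closed $g_\infty$-ball of radius $6a$ about $\psi_j(z)$ is a compact subset of $U$. Also $d_{g_\infty}(q,\psi_j(z))\le a+o(1)$. It follows that the closed $g_\infty$-ball of radius $3a$ about $q$ is compact, and that it contains $\psi_j(W_z)$ for large $j$.

Near this fixed compact set, $\tilde g(s_j)\to g_\infty$ smoothly, while $\psi_j^*\tilde g(s_j)\to g_X$. So all derivatives of $\psi_j$ are locally bounded. By the Arzelà–Ascoli theorem and a diagonal argument, a subsequence of $\psi_j$ converges in $C^\infty_{\rm loc}$ to a local isometry
$$
\psi:(\mathcal R,g_X)\to(U,g_\infty).
$$
A local diffeomorphism that is a $C^1_{\rm loc}$ limit of injective maps is injective. So $\psi$ is an isometry onto the connected open set $\Omega:=\psi(\mathcal R)$.

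If $Z\subset\mathcal R$ is compact, the sets $\psi_j(Z)$ eventually lie in a fixed compact subset of $\Omega$. Hence $\nu^\infty(\Omega)\ge\nu(Z)$, and so $\nu^\infty(\Omega)=1$. Since $\Omega$ is open, $\nu^s(\Omega)\to1$.

*Step 4: $\Omega$ is a component of $U$.* Otherwise $U\setminus\Omega$ contains a limit point of $\Omega$. Take $W$ and $\theta$ as in the definition of $U$, with $W$ a connected neighborhood of this point. There is a smooth path $c:[0,1]\to W$ with $c([0,1))\subset\Omega$ and $c(1)\notin\Omega$.

The path $z(\tau):=\psi^{-1}(c(\tau))$, $\tau<1$, has finite length, so it converges to some $z^*\in X$. For each $\tau<1$ we have $\psi_j(z(\tau))\in W$ for large $j$. By (B2), $\mathcal N^X_\theta(z(\tau))\ge-\varepsilon$. By continuity the same holds at $z^*$, so $z^*\in\mathcal R$. Then $c(1)=\psi(z^*)\in\Omega$, a contradiction.

The completion of $(\Omega,g_\infty)$ is isometric to $X$, so (B3) finishes the proof. ∎

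*Remark.* The sequence $s_j$ was arbitrary, and $\Omega$ does not depend on it. So along a curve of finite length, Bamler's blowdown limit is unique.

## §3 Volume of the limit

We now prove the main result.

**Theorem 3.1 (Long-term convergence).** *Let $g(t)$, $t>0$, be a Ricci flow on a closed $n$-manifold. Suppose that $(*)$ holds, or that $\tilde V_\infty=0$. Then the open set $U$ has the following properties.*

(a) *As $t\to\infty$, $g(t)/t$ converges in $C^\infty_{\rm loc}(U)$ to a metric $g_\infty$ with $Rc(g_\infty)=-g_\infty/2$.*

(b) *The metric completion of each component of $(U,g_\infty)$ has a singular set of Hausdorff dimension at most $n-4$.*

(c) *$\operatorname{vol}(U,g_\infty)=\tilde V_\infty$.*

(d) *There is a constant $C$, depending on the flow, such that for all $Y>0$ and $t\ge1$ the collapsed part satisfies*
$$
\tilde v_t\{\mathcal N_{1/2}(\cdot,t)<-Y\}\le\frac CY+\tilde V(t)-\tilde V_\infty .
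$$

*Condition $(*)$ holds if $\tilde V(t)-\tilde V_\infty=O((\log t)^{-1-\alpha})$ for some $\alpha>0$.*

For $x\in M$, let
$$
L(x):=\int_1^\infty\sqrt{S(x,t)}\;\frac{dt}t
$$
be the length of the constant curve at $x$. Let $U_0$ be the union of the components of $U$ that Theorem 2.2 assigns to constant curves of finite length. Theorem 3.1 will follow from the next inequality, which holds for every immortal flow.

**Proposition 3.2.** $\ \operatorname{vol}(U_0,g_\infty)\ge\mu\{x:L(x)<\infty\}$.

*Proof.* Since $R\ge-n/2t$,
$$
\frac{d}{dt}\int K(x,t;y,s)\,dv_t(x)=-\int RK\,dv_t\le\frac n{2t}\int K\,dv_t .
$$
The integral tends to 1 as $t\downarrow s$. Therefore $\int K(x,t;y,s)\,d\tilde v_t(x)\le s^{-n/2}$. Take $t=2s$, integrate over $y\in U_0$ with respect to $dv_s$, and use $\mu\le\tilde v_{2s}$. This gives
$$
\int_M\nu_{x,2s;s}(U_0)\,d\mu(x)\le\tilde v_s(U_0).
$$
Let $s\to\infty$. By (1.10), the right side tends to $\mu(U_0)=\operatorname{vol}(U_0,g_\infty)$. By Theorem 2.2, the integrand on the left tends to 1 wherever $L(x)<\infty$. Now apply Fatou's lemma. ∎

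*Proof of Theorem 3.1.* Part (a) holds by the definition of $U$. By (1.1), $\int S\,d\tilde v_t=-t\tilde V'(t)$. So under $(*)$,
$$
\int L\,d\mu\le\int_1^\infty\!\!\int\sqrt S\,d\tilde v_t\,\frac{dt}t\le\sqrt{\tilde V(1)}\int_1^\infty\sqrt{-t\,\tilde V'(t)}\;\frac{dt}t<\infty. \tag{3.1}
$$
If instead $\tilde V_\infty=0$, then $\mu=0$ and $\int L\,d\mu=0$. In either case $L$ is finite $\mu$-almost everywhere, and Proposition 3.2 gives
$$
\tilde V_\infty\le\mu(U_0)\le\mu(U)\le\mu(M)=\tilde V_\infty .
$$
This proves (c). Every component of $U$ has positive $\mu$-measure, so $U=U_0$. Then (b) follows from Theorem 2.2.

For (d), Theorem 1.1 gives
$$
|\mathcal N_{1/2}(x,t)|\le\max_M|\mathcal N_{1/2}(\cdot,1)|+\sqrt{2n}\,L(x).
$$
The right side is $\mu$-integrable, so the set in (d) has $\mu$-measure at most $C/Y$. The positive measure $\tilde v_t-\mu$ has total mass $\tilde V(t)-\tilde V_\infty$, and (d) follows.

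For the last statement, put $\tau=\log t$. The integral in $(*)$ is $\int\sqrt{-d\tilde V/d\tau}\,d\tau$. By Cauchy–Schwarz, its part over $2^k\le\tau\le2^{k+1}$ is at most
$$
2^{k/2}\left(C\,2^{-k(1+\alpha)}\right)^{1/2}=C^{1/2}\,2^{-k\alpha/2},
$$
which is summable in $k$. ∎

*Remark.* On a Kähler–Ricci flow the volume is a polynomial in $t$, so $\tilde V(t)-\tilde V_\infty=O(1/t)$. Theorem 3.1 thus gives convergence to an Einstein metric on an open set, known from [Ts, TZ], using no other complex geometry.

*Remark.* The expander entropy also produces short curves. Let $u>0$ be an immortal solution of the conjugate heat equation with $\int u\,dv=1$. The measures $u\,dv$ are transported by the field $\nabla\log u$. In the notation of [FIN, §1], the mean of $e_\eta$ over its flow lines $\eta$ is
$$
\int\left(S+t|\nabla\log u|^2\right)u\,dv=t\mathcal F_+=t\,\frac{d\mathcal N_+}{dt}.
$$
Suppose that $\mathcal N_+$ tends to a finite limit at the rate $O((\log t)^{-1-\alpha})$. Then, as in (3.1), almost every flow line has finite length, and Theorem 2.2 applies to it.

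The exponent in our hypothesis is the one that a Łojasiewicz inequality would supply. If $D:=\tilde V-\tilde V_\infty$ satisfies $-tD'\ge cD^\beta$ for some $1<\beta<2$, then $D=O((\log t)^{-1/(\beta-1)})$ and $(*)$ holds. By Theorem 3.1, a counterexample to the conjecture must have $\tilde V_\infty>0$ and
$$
\limsup_{t\to\infty}\ (\log t)^{1+\alpha}\big(\tilde V(t)-\tilde V_\infty\big)=\infty\qquad\text{for every }\alpha>0 .
$$
We know no such flow. A positive answer to the following question would prove the conjecture in full.

**Question 3.3.** *Does $(*)$ hold for every immortal Ricci flow on a closed manifold with $\tilde V_\infty>0$?*
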